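\documentclass[11pt]{article}
\title{Continuous cocycle superrigidity modulo finite groups for strongly irreducible subshifts.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nb}{\mathcal{N}}
\newcommand{\gens}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
By work of Chung, Jiang and Cohen, the full shift over a finitely generated one ended group is continuously cocycle superrigid for discrete targets. We prove that every strongly irreducible subshift of finite type over any one ended group is superrigid modulo finite subgroups of the target, and that every strongly irreducible subshift has this property on a dense open set. Over $\ZZ^2$ we deduce that every strongly irreducible subshift of finite type has a fundamental cocycle. We show that this last statement is false over a product of three free groups.
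\end{abstract}

\section{Introduction.}
\label{section:intro}

Let $G$ be an infinite group, not necessarily finitely generated or countable, let $A$ be a finite set, and let $H$ be a discrete group. A subshift is a nonempty closed subset $X\subseteq A^G$ which is invariant under the action $(gx)(h)=x(g^{-1}h)$. Cohen \cite[Theorem 1.1]{cohen}, extending work of Schmidt \cite{schmidt95} and of Chung and Jiang \cite{cj}, proved that if $G$ is finitely generated and one ended, then each continuous $H$-valued cocycle over the full shift $A^G$ is cohomologous to a homomorphism. We determine what becomes of this statement when $A^G$ is replaced by an arbitrary strongly irreducible subshift (Definition \ref{definition:si}). These are the subshifts in which any two patterns that are far enough apart occur together, and they include all subshift factors of full shifts.

\begin{definition}
\label{definition:cocycle}
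A continuous cocycle over $X$ is a continuous map $c:G\times X\to H$ satisfying $c(gh,x)=c(g,hx)c(h,x)$. Let $K$ be a subgroup of $H$ with normalizer $N_H(K)$, and regard the elements of $N_H(K)/K$ as subsets of $H$. For an invariant set $U\subseteq X$, we say that $c$ is cohomologous to a homomorphism modulo $K$ over $U$ if there are a homomorphism $\phi:G\to N_H(K)/K$ and a continuous map $b:U\to H$ with finite image such that
$$c(g,x)\in b(gx)\phi(g)b(x)^{-1}\qquad\text{for all }g\in G,\ x\in U.$$
\end{definition}

For $K=\{1_H\}$ and $U=X$ this is the usual notion of being cohomologous to a homomorphism. Our main theorem is the following.

\begin{theorem}
\label{theorem:main}
Let $G$ be a one ended group, $X\subseteq A^G$ a strongly irreducible subshift, $H$ a discrete group, and $c:G\times X\to H$ a continuous cocycle. Then $c$ is cohomologous to a homomorphism modulo a finite subgroup $K\leq H$ over a dense open invariant set $U\subseteq X$. Moreover:
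\begin{enumerate}
\item[(a)] If $X$ is of finite type, or just has the topological Markov property, one may take $U=X$.
\item[(b)] If $X$ has a safe symbol, or if $G$ is not finitely generated, one may take $U=X$ and $K=\{1_H\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{corollary:torsionfree}
Over a strongly irreducible subshift of finite type on a one ended group, every continuous cocycle with values in a torsion free discrete group is cohomologous to a homomorphism.
\end{corollary}

Full shifts have a safe symbol, so part (b) contains Cohen's theorem and extends it to all one ended groups. The theorem is sharp in several respects (\S\ref{subsection:examples}). Every finite group is needed as $K$ for some subshift of finite type. One cannot always take $U=X$, even when $H=\ZZ$. The conclusion fails over every infinite group which is not one ended, and strong irreducibility cannot be weakened to mixing.

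It is natural to ask whether a single finite group accounts for all cocycles over a given subshift of finite type. Following Schmidt \cite{schmidt98}, call a continuous cocycle $c^*$ with values in a discrete group fundamental if every continuous cocycle with values in a discrete group is cohomologous to $\theta\circ c^*$ for some homomorphism $\theta$. The answer turns out to depend on $G$.

\begin{theorem}
\label{theorem:fundamental}
\begin{enumerate}
\item[(a)] If $X$ is a strongly irreducible subshift of finite type over $\ZZ^2$, then the group $K$ of Theorem \ref{theorem:main}(a) can be chosen with order bounded in terms of $X$ alone. Furthermore, $X$ has a fundamental cocycle, with values in a finite-by-$\ZZ^2$ group.
\item[(b)] Over the direct product of three free groups of rank two, there is a strongly irreducible subshift of finite type which admits no such bound and has no fundamental cocycle.
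\end{enumerate}
\end{theorem}

We do not know whether (a) holds over $\ZZ^d$ for $d\geq 3$.

The closest earlier result is due to Chandgotia and Thorat \cite[Theorem 1.2]{ct}. They take $G=\ZZ^d$ with $d\geq 2$, a strongly irreducible $X$, and a hyperbolic group $H$ in which infinite order elements have cyclic centralizers. They show that $c(g,x)=h_1\theta(g)h_2$ for a homomorphism $\theta$ and elements $h_1,h_2$ of bounded length depending on $g$ and $x$. Since $U$ is dense and $c(g,\cdot)$ is locally constant, Theorem \ref{theorem:main} gives
\begin{equation}
\label{equation:bounded}
c(g,X)\subseteq b(U)\phi(g)b(U)^{-1}\qquad\text{for all }g\in G,
\end{equation}
for every one ended $G$ and every $H$. This contains their theorem. Indeed, in their setting either $\phi$ has finite image and $\theta$ may be taken trivial, or some infinite order element centralizes $K$, so that $K=\{1_H\}$. They leave open whether cocycles over strongly irreducible subshifts with values in hyperbolic groups are cohomologous to homomorphisms. Example \ref{example:gradient} shows that in general they are not, while Corollary \ref{corollary:torsionfree} shows that they are when $X$ is of finite type and $H$ is torsion free.

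The papers \cite{schmidt95,cj} also prove superrigidity for subshifts whose homoclinic relation has certain specification properties; by Example \ref{example:gradient}, these do not follow from strong irreducibility. Results in other directions, which are independent of ours, concern coinduced actions \cite{jiang}, H\"older cocycles over full shifts \cite{cj2}, and spaces of graph homomorphisms \cite{cgho}.

\subsection{Outline}
In \S\ref{section:geometry} we show that a finitely generated one ended group contains long pairs of paths which stay apart but have nearby endpoints (Lemma \ref{lemma:twopaths}). In \S\ref{section:cocycles} we use such pairs to show that the homoclinic cocycle $\Delta$ attached to $c$ takes only finitely many values (Proposition \ref{proposition:finite}). Theorem \ref{theorem:main} is proved in \S\ref{section:main}. The examples and the proof of Theorem \ref{theorem:fundamental} are in \S\ref{section:sharp}.

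\paragraph{Proof strategy.} In \cite{cohen}, the homomorphism is read off at a fixed point, and continuity of the transfer function is proved by splicing two configurations with no gap between them. A strongly irreducible subshift need not allow either step. For finitely generated $G$ we proceed as follows.
\begin{itemize}
\item Close up the graph of $\Delta$ to get an equivariant map from $X\times X$ to finite subsets of $H$, and let $K$ be the stabilizer of a smallest value. Deduce that $c(g,x)$ is independent of $x$ modulo $K$ when $x$ and $gx$ lie in a certain open set $V$ (Proposition \ref{proposition:K}).
\item Use mixing to build $\phi$, and a transfer function on $U=GV$ (Lemma \ref{lemma:untwist}).
\item Express the transfer function in terms of $\Delta$. This shows that its image is finite, and that it extends to $X$ in the Markov case (Proposition \ref{proposition:extension}).
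\end{itemize}
The homoclinic cocycle comes from \cite{schmidt95,cj}. The passage from a relation on $X\times X$ to a homomorphism is modeled on the weak mixing argument in Popa's measurable superrigidity theorem \cite{popa,furman}.

\section{Geometry of groups}
\label{section:geometry}

\paragraph{Notation, assumptions, and conventions.} The phrase ``almost all $g$'' means all but finitely many $g\in G$. When $G$ is finitely generated, we fix a finite symmetric generating set $\gens$, with word norm $|g|$ and metric $d(g,h)=|g^{-1}h|$. We then write $\nb_rT$ for the closed $r$-neighborhood of $T\subseteq G$, and $B(r)$ for $\nb_r\{1_G\}$. A path is a sequence in $G$ whose consecutive terms are at distance $1$.

\paragraph{Ends of groups.} We use the definition which makes sense for all groups.

\begin{definition}
A set $T\subseteq G$ is almost invariant if the symmetric difference of $sT$ and $T$ is finite for each $s\in G$. An infinite group is one ended if each of its almost invariant subsets is finite or cofinite.
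\end{definition}

For finitely generated groups this is equivalent to the usual condition that the complement of each ball in the Cayley graph has exactly one unbounded component.

\begin{lemma}
\label{lemma:locallyfinite}
A countable one ended group has an infinite finitely generated subgroup.
\end{lemma}

\begin{proof}
Otherwise the group is a strictly increasing union of finite subgroups $G_1<G_2<\cdots$. The set $\bigcup_{n\geq 1}(G_{2n}\setminus G_{2n-1})$ is then almost invariant, and is neither finite nor cofinite.
\end{proof}

\paragraph{Geodesics.} If $G$ is infinite and finitely generated, we fix a map $\gamma:\ZZ\to G$ with $\gamma(0)=1_G$ and $d(\gamma(m),\gamma(n))=|m-n|$. Put $\gamma_+=\gamma(\ZZ_{\geq0})$ and $\gamma_-=\gamma(\ZZ_{\leq0})$. By \cite[Lemmas 2.3, 2.4]{cohen}, such a geodesic exists, and for all $r\geq 0$,
\begin{equation}
\label{equation:intersection}
\nb_r\gamma_+\cap\nb_r\gamma_-\subseteq B(3r).
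\end{equation}
The next lemma is our substitute for parallel lines in $\ZZ^2$.

\begin{lemma}
\label{lemma:twopaths}
Let $G$ be finitely generated and one ended, and let $R,r$ be natural numbers. There exist $m,n\geq r$ and a path $\eta$ from some $u$ to some $v$ such that $\eta$ avoids $\nb_R\gamma(\ZZ)$, and
$$d(u,\gamma(-m))\leq R+1,\qquad d(v,\gamma(n))\leq R+1.$$
\end{lemma}

\begin{proof}
Let $\rho=r+3R+3$. The points $\gamma(-\rho-1)$ and $\gamma(\rho+1)$ lie in the unbounded component of the complement of $B(\rho)$, so some path $\zeta$ goes from the first to the second outside $B(\rho)$. Let $i$ be the last index with $\zeta(i)\in\nb_R\gamma_-$, and let $j$ be the first index with $j\geq i$ and $\zeta(j)\in\nb_R\gamma_+$. If $j\leq i+1$, then $\zeta(i)\in\nb_{R+1}\gamma_-\cap\nb_{R+1}\gamma_+\subseteq B(\rho)$ by (\ref{equation:intersection}), which is false. So $j\geq i+2$.

Let $\eta$ be the part of $\zeta$ from $u=\zeta(i+1)$ to $v=\zeta(j-1)$. It avoids $\nb_R\gamma(\ZZ)$ by the choice of $i$ and $j$. There are $m,n\geq0$ satisfying the displayed inequalities, and since $|u|,|v|>\rho$, they are at least $r$.
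\end{proof}

\section{Cocycles over strongly irreducible subshifts.}
\label{section:cocycles}

For finite $P\subseteq G$, a cylinder over $P$ is a set of the form $\{y\in X:y|_P=x|_P\}$ with $x\in X$. Points $x,y\in X$ are homoclinic, written $x\sim y$, if they agree outside a finite set.

\begin{definition}
\label{definition:si}
Let $X\subseteq A^G$ be a subshift.
\begin{itemize}
\item $X$ is strongly irreducible if there is a finite set $F\ni 1_G$ with the following property. Whenever $x,y\in X$ and $P,Q\subseteq G$ satisfy $PF\cap Q=\emptyset$, some $z\in X$ agrees with $x$ on $P$ and with $y$ on $Q$.
\item $X$ has the topological Markov property \cite{bgmt} if each finite $P\subseteq G$ lies in a finite $P'$ with the following property. Whenever $x,y\in X$ agree on $P'\setminus P$, the configuration equal to $y$ on $P$ and to $x$ elsewhere belongs to $X$.
\item A symbol $0\in A$ is safe if $X$ is closed under replacing entries by $0$.
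\end{itemize}
\end{definition}

By compactness, it suffices to check strong irreducibility for finite $P$ and $Q$. It passes to subshift factors, since factor maps are given by local rules. A subshift of finite type is one defined by forbidding all translates of finitely many finite patterns, and such a subshift has the topological Markov property.

\paragraph{Standing assumptions.} Until the end of \S\ref{section:main}, the group $G$ is one ended, $X$ is strongly irreducible with $F$ as above, and $c:G\times X\to H$ is a continuous cocycle. For each $g$ we fix a finite set $\Omega_g\subseteq G$ such that $c(g,x)$ is determined by $x|_{\Omega_g}$.

\begin{lemma}
\label{lemma:mixing}
Every homoclinic class is dense in $X$. Also $X$ is mixing: if $V,W\subseteq X$ are nonempty and open, then $V\cap g^{-1}W\neq\emptyset$ for almost all $g$.
\end{lemma}

\begin{proof}
For the first claim, apply strong irreducibility with $P$ finite and $Q=G\setminus PF$. For the second, we may assume that $V$ and $W$ are cylinders over $P$ and $Q$. Then $g^{-1}W$ is a cylinder over $g^{-1}Q$, and $g^{-1}Q$ misses $PF$ for almost all $g$.
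\end{proof}

\begin{lemma}
\label{lemma:Delta}
If $x\sim y$, then $c(g,x)^{-1}c(g,y)$ takes the same value $\Delta(x,y)$ for almost all $g$. For $x\sim y\sim z$ and $g\in G$ we have $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$ and
\begin{equation}
\label{equation:equivariance}
\Delta(gx,gy)=c(g,x)\Delta(x,y)c(g,y)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(g)=c(g,x)^{-1}c(g,y)$ and fix $s\in G$. For almost all $g$, the points $gx$ and $gy$ agree on $\Omega_s$, and then $f(sg)=f(g)$ by the cocycle identity. So the preimage under $f$ of any subset of $H$ is almost invariant, hence finite or cofinite. If every fiber of $f$ were finite, we could split $f(G)$ into two infinite sets, whose preimages would be neither finite nor cofinite. Thus some fiber is cofinite. The first identity is immediate, and (\ref{equation:equivariance}) follows from $c(t,gx)=c(tg,x)c(g,x)^{-1}$.
\end{proof}

For the rest of this section $G$ is finitely generated. Choose $L$ with $\Omega_s\subseteq B(L)$ for all $s\in\gens$, and put
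$$\omega_x(v,u):=c(v^{-1},x)c(u^{-1},x)^{-1}=c(v^{-1}u,u^{-1}x).$$
Then $\omega_x(w,v)\omega_x(v,u)=\omega_x(w,u)$. The first assertion below is \cite[Lemma 3.3]{cohen}.

\begin{lemma}
\label{lemma:path}
If $\eta$ is a path from $u$ to $v$, then $\omega_x(v,u)$ is determined by $x|_{\nb_L\eta}$. Consequently, if homoclinic points $x,y$ agree on $\nb_L\gamma_+$ or on $\nb_L\gamma_-$, then $\Delta(x,y)=1_H$.
\end{lemma}

\begin{proof}
If $d(u,v)=1$, then $c(v^{-1}u,u^{-1}x)$ is determined by $x|_{uB(L)}$. Multiplying along $\eta$ gives the first assertion. For the second, take $u=1_G$ to see that $c(v^{-1},x)=c(v^{-1},y)$ for all $v\in\gamma_+$ or for all $v\in\gamma_-$. Both sets are infinite.
\end{proof}

The Markov property enters the proof of Theorem \ref{theorem:main} only through the next lemma.

\begin{lemma}
\label{lemma:move}
Suppose that $X$ has the topological Markov property. Let $x\sim y$, and let $W$ be a neighborhood of $y$. Then every $x'$ in some neighborhood of $x$ is homoclinic to a point $y'\in W$ with $\Delta(x',y')=\Delta(x,y)$.
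\end{lemma}

\begin{proof}
Let $x$ and $y$ agree outside the finite set $P$, and let $P'$ be as in Definition \ref{definition:si}. Choose $n$ so that $\nb_L\gamma(\ZZ_{\geq n})$ misses $P$, and put $g=\gamma(n)^{-1}$. If $x',y'\in X$ agree outside $P$, then $\omega_{x'}(\gamma(m),\gamma(n))=\omega_{y'}(\gamma(m),\gamma(n))$ for all $m\geq n$, by Lemma \ref{lemma:path}. Hence $c(\gamma(m)^{-1},x')^{-1}c(\gamma(m)^{-1},y')$ is independent of $m\geq n$, and so
\begin{equation}
\label{equation:uniform}
\Delta(x',y')=c(g,x')^{-1}c(g,y').
\end{equation}
Take a finite set $Q\supseteq P'\cup\Omega_g$ such that the cylinder of $y$ over $Q$ lies in $W$. If $x'$ agrees with $x$ on $Q$, let $y'$ equal $y$ on $P$ and $x'$ elsewhere. Then $y'\in X$, and $y'$ agrees with $y$ on $Q$. So $y'\in W$, and (\ref{equation:uniform}), applied to both pairs, gives $\Delta(x',y')=\Delta(x,y)$.
\end{proof}

\begin{proposition}
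\label{proposition:finite}
The function $\Delta$ takes only finitely many values.
\end{proposition}

\begin{proof}
Choose $R\geq 2L$ with $F\subseteq B(R-2L)$, and let $\Sigma$ be the finite set $c(B(R+1)\times X)$. We claim that $|c(g,X)|\leq|\Sigma|^2$ for infinitely many $g$.

Given $r$, take $m,n,\eta,u,v$ from Lemma \ref{lemma:twopaths}, and put $p=\gamma(-m)$ and $q=\gamma(n)$. Fix $o\in X$. The sets $\nb_L\gamma(\ZZ)$ and $\nb_L\eta$ are at distance greater than $R-2L$. So for each $x\in X$, some $z\in X$ agrees with $x$ on the first set and with $o$ on the second. By Lemma \ref{lemma:path},
$$c(q^{-1}p,p^{-1}x)=\omega_x(q,p)=\omega_z(q,p)=\omega_z(q,v)\,\omega_o(v,u)\,\omega_z(u,p)\in\Sigma\,\omega_o(v,u)\,\Sigma.$$
The last set does not depend on $x$, so $|c(q^{-1}p,X)|\leq|\Sigma|^2$. As $|q^{-1}p|=m+n\geq2r$, the claim follows.

Now take any finite collection of homoclinic pairs $(x_i,y_i)$. One of the infinitely many $g$ in the claim satisfies $\Delta(x_i,y_i)=c(g,x_i)^{-1}c(g,y_i)$ for every $i$. Hence $\Delta$ takes at most $|\Sigma|^4$ values on the collection, and therefore at most $|\Sigma|^4$ values altogether.
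\end{proof}

\section{Proof of the main theorem.}
\label{section:main}

We first show that it is enough to control $c$ on the returns to one open set. For $V\subseteq X$, write $V_g=V\cap g^{-1}V$. Note that $N_H(K)/K$ acts on $H/K$ by right multiplication.

\begin{lemma}
\label{lemma:untwist}
Let $V\subseteq X$ be nonempty and open, and let $K\leq H$. Suppose that, for almost all $g$, the set $c(g,V_g)$ lies in a single element of $N_H(K)/K$. Then $U=GV$ is open, dense and invariant, and there are a homomorphism $\phi:G\to N_H(K)/K$ and a locally constant map $\beta:U\to H/K$ such that $\beta=K$ on $V$ and
\begin{equation}
\label{equation:beta}
c(g,x)\beta(x)=\beta(gx)\phi(g)\qquad\text{for all }g\in G,\ x\in U.
\end{equation}
In particular, $\beta(x)=c(t,x)^{-1}\phi(t)$ whenever $tx\in V$.
\end{lemma}

\begin{proof}
Mixing shows that $U$ is dense. It also gives a cofinite set $G'\subseteq G$ such that, for $g\in G'$, the set $c(g,V_g)$ is nonempty and lies in an element $\psi(g)$ of $N_H(K)/K$.

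Let $g\in G$ be arbitrary, and suppose that $x\in V_g$. The set $V'=\{x'\in V_g:c(g,x')=c(g,x)\}$ is nonempty and open. For almost all $t$, both $t$ and $tg$ lie in $G'$ and some $x'\in V'$ has $tgx'\in V$. Then $x'\in V_{tg}$ and $gx'\in V_t$, so
\begin{equation}
\label{equation:psi}
c(g,x)=c(t,gx')^{-1}c(tg,x')\in\psi(t)^{-1}\psi(tg).
\end{equation}
Call $g$ good if $\psi(t)^{-1}\psi(tg)$ takes the same value $\phi(g)$ for almost all $t$. Distinct cosets are disjoint, so (\ref{equation:psi}) shows that every element of $G'$ is good. The identity
$$\psi(t)^{-1}\psi(tgh)=\big(\psi(t)^{-1}\psi(tg)\big)\big(\psi(tg)^{-1}\psi(tgh)\big)$$
shows that if $g$ and $h$ are good, then $gh$ is good and $\phi(gh)=\phi(g)\phi(h)$. Since $G'$ is cofinite, $G'G'=G$. Thus $\phi$ is a homomorphism on all of $G$, and by (\ref{equation:psi}) we have $c(g,V_g)\subseteq\phi(g)$ for every $g\in G$.

For $x\in U$, choose $t$ with $tx\in V$ and set $\beta(x)=c(t,x)^{-1}\phi(t)$. If also $t'x\in V$, then $c(t',x)=ac(t,x)$ with $a=c(t't^{-1},tx)\in\phi(t')\phi(t)^{-1}$. Hence $c(t',x)^{-1}\phi(t')=c(t,x)^{-1}\phi(t)$. So $\beta$ is well defined, locally constant, and equal to $K$ on $V$. Finally, $tg^{-1}$ carries $gx$ into $V$, so
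$$\beta(gx)=c(tg^{-1},gx)^{-1}\phi(tg^{-1})=c(g,x)c(t,x)^{-1}\phi(t)\phi(g)^{-1},$$
which is (\ref{equation:beta}).
\end{proof}

We next find $V$ and $K$.

\begin{proposition}
\label{proposition:K}
Let $G$ be finitely generated. There are cylinders $V,W\subseteq X$ and a nonempty finite set $O\subseteq H$ with the following properties.
\begin{enumerate}
\item[(i)] For each $h\in O$, the homoclinic pairs $(x,y)\in V\times W$ with $\Delta(x,y)=h$ are dense in $V\times W$.
\item[(ii)] The group $K=\{k\in H:kO=O\}$ has order at most $|O|$, and $V$ and $K$ satisfy the hypothesis of Lemma \ref{lemma:untwist}.
\end{enumerate}
\end{proposition}

\begin{proof}
For $h\in H$, let $Z_h\subseteq X\times X$ be the closure of $\Delta^{-1}(h)$, and put
$$D(x,y)=\{h\in H:(x,y)\in Z_h\}.$$
Only finitely many $Z_h$ are nonempty, by Proposition \ref{proposition:finite}. Their union is closed and dense, by Lemma \ref{lemma:mixing}. So each $D(x,y)$ is finite and nonempty. Since $c(g,\cdot)$ is locally constant, (\ref{equation:equivariance}) gives
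\begin{equation}
\label{equation:D}
D(gx,gy)=c(g,x)D(x,y)c(g,y)^{-1}\qquad\text{for all }x,y\in X.
\end{equation}
Choose $(x_0,y_0)$ so that $O=D(x_0,y_0)$ has the least possible cardinality. Near $(x_0,y_0)$ we have $D\subseteq O$, because the finitely many nonempty $Z_h$ are closed. By minimality, $D=O$ on some product of cylinders $V\times W$. This proves (i).

The group $K$ acts freely on $O$, so $|K|\leq|O|$. For almost all $g$ there is some $y\in W_g$. For every $x\in V_g$, equation (\ref{equation:D}) then reads
$$c(g,x)O=Oc(g,y).$$
Under left multiplication, the two sides have stabilizers $c(g,x)Kc(g,x)^{-1}$ and $K$, so $c(g,x)\in N_H(K)$. The right side does not depend on $x$, so neither does the coset $c(g,x)K$.
\end{proof}

\begin{proposition}
\label{proposition:extension}
Let $G$ be finitely generated, and let $\beta$ be obtained by applying Lemma \ref{lemma:untwist} to the $V$ and $K$ of Proposition \ref{proposition:K}. Then $\beta$ has finite image. If $X$ has the topological Markov property, then $\beta$ extends to a locally constant map on $X$.
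\end{proposition}

\begin{proof}
Let $X_0=\bigcap_n\bigcup_{|t|>n}t^{-1}V$ be the set of points which visit $V$ infinitely often. It lies in $U$, and it is dense in $X$ by mixing and the Baire category theorem. We claim that
\begin{equation}
\label{equation:formula}
\beta(x)=\Delta(x,y)K\qquad\text{if }x\in X_0,\ y\in V\text{ and }x\sim y.
\end{equation}
For almost all $t$, we have $\Delta(x,y)=c(t,x)^{-1}c(t,y)$, and $tx$ and $ty$ agree on the finite set over which $V$ is a cylinder. Choose such a $t$ with $tx\in V$. Then $y\in V_t$, so $\phi(t)=c(t,y)K$, and $\beta(x)=c(t,x)^{-1}\phi(t)=\Delta(x,y)K$ as claimed.

Every homoclinic class meets $V$. So (\ref{equation:formula}) and Proposition \ref{proposition:finite} show that $\beta(X_0)$ is finite. As $\beta$ is locally constant, $\beta(U)=\beta(X_0)$.

Now assume the Markov property, and let $x\in X$ be arbitrary. Choose $y\in V$ with $y\sim x$. By Lemma \ref{lemma:move} and (\ref{equation:formula}), there is an open neighborhood $V'$ of $x$ such that $\beta=\Delta(x,y)K$ on $V'\cap X_0$, and hence on $V'\cap U$. Since $U$ is dense, these constant values define a locally constant extension of $\beta$.
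\end{proof}

For part (b) of the theorem we use the following criterion, in which $G$ need not be finitely generated.

\begin{proposition}
\label{proposition:criterion}
Suppose that there is a finite set $P\subseteq G$ such that $\Delta(x,y)=1_H$ for all homoclinic $x,y$ which agree on $P$. Then $c$ is cohomologous to a homomorphism.
\end{proposition}

\begin{proof}
We have $c(g,x)=c(g,y)$ whenever $x|_P=y|_P$ and $(gx)|_P=(gy)|_P$. For homoclinic pairs this follows from (\ref{equation:equivariance}). It then holds for all pairs, because homoclinic pairs are dense and all the conditions involved are clopen. So Lemma \ref{lemma:untwist} applies with $K=\{1_H\}$ and $V$ any cylinder over $P$.

Suppose that $x,y\in U$ agree on $P$. Take neighborhoods of $x$ and of $y$ in $U$ on which both $\beta$ and the restriction to $P$ are constant. By mixing, these neighborhoods contain points $x'$ and $y'$ with $tx',ty'\in V$ for a common $t$. Then $c(t,x')=c(t,y')$, so $\beta(x)=\beta(x')=\beta(y')=\beta(y)$. Thus $\beta(x)$ is a function of $x|_P$, and $\beta$ extends continuously to $X$. Equation (\ref{equation:beta}) persists on $X$ by density.
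\end{proof}

\begin{proposition}
\label{proposition:trivial}
The hypothesis of Proposition \ref{proposition:criterion} holds if $G$ is not finitely generated, or if $X$ has a safe symbol.
\end{proposition}

\begin{proof}
Suppose first that $G$ is not finitely generated. We find an infinite subgroup $G_1$ and a proper subgroup $G_2\supseteq F$ such that $c(t,x)$ is determined by $x|_{G_2}$ for each $t\in G_1$. If $G$ is uncountable, let $G_1$ be any countably infinite subgroup, and let $G_2$ be the countable group generated by $F$ and the sets $\Omega_t$ for $t\in G_1$. If $G$ is countable, Lemma \ref{lemma:locallyfinite} provides an infinite subgroup $G_1$ with a finite symmetric generating set $\gens_1$. In this case let $G_2$ be generated by $F$, $\gens_1$ and the sets $\Omega_s$ for $s\in\gens_1$. It is proper because it is finitely generated. For $t\in G_1$, the element $c(t,x)$ is a product of terms $c(s,t'x)$ with $s\in\gens_1$ and $t'\in G_1$, and each of these is determined by $x|_{G_2}$.

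It follows that $\Delta=1_H$ on homoclinic pairs which agree on $G_2$. Fix $g\notin G_2$, put $P=\Omega_g$, and let $x\sim y$ agree on $P$. Since $G_2F=G_2$, the configuration $z$ equal to $x$ on $G_2$ and to $y$ elsewhere lies in $X$. It is homoclinic to $x$ and $y$, and $\Delta(x,z)=1_H$. The points $gz$ and $gy$ agree outside $gG_2$, hence on $G_2$, so $\Delta(gz,gy)=1_H$. Also $c(g,z)=c(g,y)$, as $z|_P=y|_P$. By (\ref{equation:equivariance}) we get $\Delta(z,y)=1_H$, and so $\Delta(x,y)=1_H$.

Now suppose that $G$ is finitely generated and that $0$ is a safe symbol. We adapt \cite[Proposition 4.4]{cohen}. Put $P=B(3L)$, let $x\sim y$ agree on $P$, and let $J$ be the finite set where they differ. Obtain $x'$ from $x$ by writing $0$ on $J\setminus\nb_L\gamma_+$, and obtain $z$ from $x$ by writing $0$ on all of $J$. Then $x$ and $x'$ agree on $\nb_L\gamma_+$. The points $x'$ and $z$ can differ only on $J\cap\nb_L\gamma_+$, which misses $\nb_L\gamma_-$ by (\ref{equation:intersection}). Two applications of Lemma \ref{lemma:path} give $\Delta(x,z)=1_H$. Starting from $y$ produces the same $z$, so $\Delta(y,z)=1_H$, and therefore $\Delta(x,y)=1_H$.
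\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Propositions \ref{proposition:criterion} and \ref{proposition:trivial} prove (b), and with it the whole theorem when $G$ is not finitely generated. Let $G$ be finitely generated. Take $V$ and $K$ from Proposition \ref{proposition:K}, and $U$, $\phi$ and $\beta$ from Lemma \ref{lemma:untwist}. By Proposition \ref{proposition:extension}, the image of $\beta$ is finite. In case (a), the same proposition extends $\beta$ to $X$, and (\ref{equation:beta}) holds on $X$ by density, so we may replace $U$ by $X$.

Choose a representative for each coset in $H/K$, and let $b(x)$ be the representative of $\beta(x)$. Then $b$ is continuous with finite image, and (\ref{equation:beta}) gives $c(g,x)b(x)\in b(gx)\phi(g)$.
\end{proof}

\section{Sharpness and fundamental cocycles.}
\label{section:sharp}

\subsection{Examples}
\label{subsection:examples}

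If a cocycle satisfies the conclusion of Theorem \ref{theorem:main}, then $b$ is constant on some cylinder $V\subseteq U$, and therefore
\begin{equation}
\label{equation:test}
|c(g,V_g)|\leq|K|\qquad\text{for all }g\in G.
\end{equation}
This gives a way to bound $K$ from below.

\begin{lemma}
\label{lemma:lowerbound}
Let $\pi:Y\to X$ be a factor map from a full shift, and let $H$ be finite. Suppose that $c(g,\pi y)=f(gy)f(y)^{-1}$, where $f:Y\to H$ is continuous and maps each fiber of $\pi$ onto $H$. Then the conclusion of Theorem \ref{theorem:main} holds only with $K=H$.
\end{lemma}

\begin{proof}
Take $V$ as in (\ref{equation:test}). The sets $Y_h=\pi^{-1}(V)\cap f^{-1}(h)$ are nonempty and open. By mixing, some $g$ satisfies $Y_{1_H}\cap g^{-1}Y_h\neq\emptyset$ for every $h\in H$. Then $c(g,V_g)=H$.
\end{proof}

\begin{example}
\label{example:gradient}
Let $G$ be finitely presented and one ended, and let $A_0$ be a finite subset of a group $H$. For $y\in A_0^G$, let $\pi y$ be the labeling of each directed edge $(g,gs)$ of the Cayley graph by $y(g)^{-1}y(gs)$. Then $X=\pi(A_0^G)$ is a subshift factor of a full shift, so it is strongly irreducible. (Subshifts of this kind also appear in \cite{ps}.) Put $f(y)=y(1_G)^{-1}$. The element $c(g,\pi y):=f(gy)f(y)^{-1}$ is the product of the labels along any path from $g^{-1}$ to $1_G$, so $c$ is a continuous cocycle over $X$.

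If $H$ is finite and $A_0=H$, then $X$ is of finite type: it consists of the labelings in which opposite edges carry inverse labels and the product around each relator is trivial. The fibers of $\pi$ are the orbits of $H$ acting by left multiplication. By Lemma \ref{lemma:lowerbound}, we must take $K=H$.

If $H=\ZZ$ and $A_0=\{0,1\}$, then $K$ is trivial, but we cannot take $U=X$. Otherwise the continuous function $e=f-b\circ\pi$ would satisfy $e(gy)-e(y)=\phi(g)$. Evaluating at a fixed point gives $\phi=0$, so $e$ is invariant, and hence constant by mixing. This is impossible, since the two constant configurations have the same image under $\pi$ and different images under $f$.
\end{example}

\begin{example}
\label{example:ends}
(Compare \cite[Theorem 2]{cj}.) Let $G$ be infinite and not one ended, and let $T\subseteq G$ be almost invariant, infinite and not cofinite. On $\{0,1\}^G$ define
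$$c(g,x)=\sum_{h\in G}\big(\mathbf{1}_T(gh)-\mathbf{1}_T(h)\big)x(h)\in\ZZ.$$
For each $g$ only finitely many coefficients are nonzero, and $c$ is a continuous cocycle. Let $V$ be any cylinder, say over $P$. Fix $h\in T\setminus P$, and choose $g$ with $gh\notin T\cup P$ and $P\cap g^{-1}P=\emptyset$. Then $V_g$ is nonempty, and changing $x(h)$ preserves $V_g$ while changing $c(g,x)$. Since $\ZZ$ has no nontrivial finite subgroup, (\ref{equation:test}) fails. Together with Theorem \ref{theorem:main}(b), this shows that all full shifts over an infinite group are superrigid if and only if the group is one ended.
\end{example}

Finally, the proper $3$-colorings of $\ZZ^2$ form a mixing subshift of finite type carrying the $\ZZ$-valued height cocycle (see \cite{schmidt95}). The number of possible height differences between two sites grows with their distance, so (\ref{equation:bounded}) fails. Thus mixing does not suffice in Theorem \ref{theorem:main}.

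\subsection{The plane}

Give $\ZZ^2$ the generating set whose word metric is the $\ell^\infty$ metric, and take $\gamma(n)=(n,0)$. Intervals below are intervals of integers. Let $X\subseteq A^{\ZZ^2}$ be strongly irreducible and of finite type. Fix $R\geq1$ such that $F\subseteq B(R)$ and $X$ is defined by forbidden patterns of diameter at most $R$.

\begin{proposition}
\label{proposition:plane}
For every continuous cocycle over $X$ with values in a discrete group, the group $K$ of Proposition \ref{proposition:K} has order at most $|A|^{4R^2}$.
\end{proposition}

\begin{proof}
Take $L$ as in \S\ref{section:cocycles}, and take $V$, $W$ and $O=\{h_1,\ldots,h_n\}$ as in Proposition \ref{proposition:K}, with $n=|O|$. It suffices to bound $n$. Choose a nonempty open set $V'\subseteq V$ whose points all agree on $B(L+R)$.

We construct nonempty open sets $W=W_0\supseteq W_1\supseteq\cdots\supseteq W_n$ such that each $y\in W_i$ is homoclinic to some $x\in V'$ with $\Delta(x,y)=h_i$. Given $W_{i-1}$, Proposition \ref{proposition:K}(i) provides one such pair in $V'\times W_{i-1}$. Lemma \ref{lemma:move}, with the roles of the two points exchanged, then provides $W_i$. A point of $W_n$ now yields mutually homoclinic points $x_1,\ldots,x_n\in V'$ with
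\begin{equation}
\label{equation:distinct}
\Delta(x_i,x_j)=h_ih_j^{-1}\neq1_H\qquad\text{for }i\neq j.
\end{equation}

Choose $m>L+R$ so that the $x_i$ all agree at every site with first coordinate greater than $m$. Put
$$Q=[L+R+1,m]\times[-L-R,L+R],\qquad T=[L+1,m+R]\times[-L,L].$$
By strong irreducibility, there is $z_i\in X$ which agrees with $x_1$ on $Q$ and with $x_i$ outside $\nb_RQ$. The finite set $\nb_RQ$ misses $\nb_L\gamma_-=(-\infty,L]\times[-L,L]$, so $\Delta(x_i,z_i)=1_H$ by Lemma \ref{lemma:path}.

The points $z_1,\ldots,z_n$ agree with one another on $Q$, at the sites of $B(L+R)$ with first coordinate at most $L$, and at all sites with first coordinate greater than $m+R$. These sites cover $\nb_L\gamma_+\setminus T$. They also cover all of $\nb_RT\setminus T$ except the $4R^2$ sites $(p,q)$ with
$$p\in[L+1,L+R]\cup[m+1,m+R],\qquad L<|q|\leq L+R.$$

Suppose that $n>|A|^{4R^2}$. Then $z_i$ and $z_j$ agree on $\nb_RT\setminus T$ for some $i\neq j$. Let $w$ equal $z_j$ on $T$ and $z_i$ elsewhere. A set of diameter at most $R$ either misses $T$ or lies in $\nb_RT$, so $w\in X$. Now $w$ agrees with $z_i$ on $\nb_L\gamma_-$ and with $z_j$ on $\nb_L\gamma_+$. By Lemma \ref{lemma:path}, $\Delta(z_i,z_j)=1_H$. Hence $\Delta(x_i,x_j)=1_H$, contradicting (\ref{equation:distinct}).
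\end{proof}

For a cocycle $c$ over a strongly irreducible subshift of finite type on a one ended group, let $\kappa(c)$ be the least order of a group $K$ modulo which $c$ is cohomologous to a homomorphism over the whole subshift. Cohomologous cocycles have the same $\kappa$. If $K$ works for $c$ and $\theta$ is a homomorphism, then $\theta(K)$ works for $\theta\circ c$. In particular, $\kappa(\theta\circ c)\leq\kappa(c)$.

\begin{proof}[Proof of Theorem \ref{theorem:fundamental}(a)]
Proposition \ref{proposition:plane} gives the bound. We may therefore choose a cocycle $c_0$ for which $\kappa_0=\kappa(c_0)$ is as large as possible. After a change by a transfer function, $c_0(g,x)\in\phi_0(g)$ for a homomorphism $\phi_0$ modulo a group $K_0$ of order $\kappa_0$. Put
$$E=\{(g,h):g\in\ZZ^2,\ h\in\phi_0(g)\},\qquad c^*(g,x)=(g,c_0(g,x))\in E.$$
The projection $p:E\to\ZZ^2$ is onto, with kernel of order $\kappa_0$. Since $c_0$ is a homomorphic image of $c^*$, maximality gives $\kappa(c^*)=\kappa_0$. We show that $c^*$ is fundamental.

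Let $c$ be a continuous cocycle with values in $H$. The cocycle $(c^*,c)$ is cohomologous to a cocycle $(c_1,c_2)$ with $(c_1,c_2)(g,x)\in\phi(g)$, where $\phi$ is a homomorphism modulo a subgroup $K\leq E\times H$ of order at most $\kappa_0$. Let $E'$ be the subgroup $\bigcup_g\phi(g)$ of $E\times H$, and let $q:E'\to E$ be the projection.

As $\ZZ^2$ is torsion free, $pq$ kills $K$. So $g\mapsto pq(\phi(g))$ is an endomorphism of $\ZZ^2$. It equals $p(c_1(g,x))$ for any $x$, and this differs from $p(c^*(g,x))=g$ by a bounded amount. Hence the endomorphism is the identity. It follows that $pq$ is onto, with kernel $K$.

Next, $q(K)\subseteq\ker p$, and
$$|q(K)|\geq\kappa(c_1)=\kappa_0=|\ker p|\geq|K|.$$
So $q$ maps $K=\ker(pq)$ bijectively onto $\ker p$, and therefore $q$ is an isomorphism. Thus $E'$ is the graph of a homomorphism $\theta:E\to H$, and $c_2=\theta\circ c_1$. Since $c$ is cohomologous to $c_2$ and $c_1$ to $c^*$, the cocycle $c$ is cohomologous to $\theta\circ c^*$.
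\end{proof}

\subsection{A product of three free groups}

Let $\Gamma$ be the free group on $a$ and $u$, let $G=\Gamma\times\Gamma\times\Gamma$, and let $k$ be the field with two elements. The group $G$ is one ended, being a direct product of infinite finitely generated groups. Our subshift will be dual to a left ideal of the group ring $kG$. The use of three factors to gain a finiteness property is borrowed from the groups of Stallings and Bieri \cite{stallings,bieri}.

A module is of type $\FP_n$ if it has a free resolution which is finitely generated in degrees at most $n$, and of type $\FP_\infty$ if it has one which is finitely generated in every degree. Thus $\FP_1$ means finitely presented. We use two standard facts about an exact sequence $0\to M'\to M\to M''\to0$ \cite[Proposition 1.4]{bieri}:
\begin{enumerate}
\item[(F1)] if $M'$ is $\FP_{n-1}$ and $M$ is $\FP_n$, then $M''$ is $\FP_n$;
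\item[(F2)] if $M$ is $\FP_{n-1}$ and $M''$ is $\FP_n$, then $M'$ is $\FP_{n-1}$.
\end{enumerate}

\begin{lemma}
\label{lemma:module}
There is a left ideal $J\subseteq kG$, finitely presented as a $kG$-module, such that the $G$-fixed subspace of $kG/J$ is infinite dimensional.
\end{lemma}

\begin{proof}
Let $\Lambda=k[t,t^{-1}]$. Let $\Gamma$ act $\Lambda$-linearly on $M=\Lambda e_0\oplus\Lambda e_1$ by
$$ae_0=ue_0=e_0,\qquad ae_1=te_1,\qquad ue_1=e_1+e_0.$$
Then $G$ acts factor by factor on $N=M\otimes_\Lambda M\otimes_\Lambda M$, and it fixes the infinite dimensional subspace $\Lambda(e_0\otimes e_0\otimes e_0)$ pointwise. By (F2), it suffices to show that $N$ is a cyclic $kG$-module of type $\FP_2$.

Consider the $\Lambda\Gamma$-module $C_0=\Lambda\Gamma/\Lambda\Gamma(a-t)$. It is the permutation module on the cosets of $\langle at^{-1}\rangle$ in $\Gamma\times\langle t\rangle$. It is free over $\Lambda$, because $\langle t\rangle$ acts freely on these cosets. It is $\FP_\infty$ over $\Lambda\Gamma$, because it is induced from the trivial module of an infinite cyclic group. Sending $1$ to $e_1$ defines a map $C_0\to M$, which is onto since $e_0=(u-1)e_1$.

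The module $M$ is also $\FP_\infty$ over $\Lambda\Gamma$. To see this, tensor the exact sequence $0\to(k\Gamma)^2\to k\Gamma\to k\to0$ with $M$ over $k$, and note that $k\Gamma\otimes_kM$, with the diagonal action of $\Gamma$, is free of rank two over $\Lambda\Gamma$. By (F2), there is thus an exact sequence of $\Lambda\Gamma$-modules
$$\cdots\to C_2\to C_1\to C_0\to M\to0$$
in which $C_i$ is finitely generated and free for $i\geq1$. All of its terms are free over $\Lambda$, so it splits over $\Lambda$. Hence $D=C\otimes_\Lambda C\otimes_\Lambda C$ is a resolution of $N$ by $kG$-modules.

Consider a summand $C_{i_1}\otimes_\Lambda C_{i_2}\otimes_\Lambda C_{i_3}$ of $D$ with $i_1+i_2+i_3\leq2$. The set $I=\{j:i_j=0\}$ is nonempty. Write $a_j$ for the copy of $a$ in the $j$th factor of $G$. The summand is a finite direct sum of copies of
$$\Lambda G\Big/\sum_{j\in I}\Lambda G(a_j-t),$$
which is the permutation module on the cosets of $\langle a_jt^{-1}:j\in I\rangle$ in $G\times\langle t\rangle$. Since $I\neq\emptyset$, the group $G$ acts transitively on these cosets, with stabilizer $\langle a_ia_j^{-1}:i,j\in I\rangle\cong\ZZ^{|I|-1}$. This permutation module is therefore induced from the trivial module of a finitely generated free abelian subgroup of $G$, so it is cyclic and $\FP_\infty$ over $kG$.

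We conclude that $D_0$, $D_1$ and $D_2$ are $\FP_\infty$ over $kG$, and that $D_0$ is cyclic. In particular $N$ is cyclic. The image of $D_2$ in $D_1$ is finitely generated, so the image of $D_1$ in $D_0$ is $\FP_1$ by (F1). Applying (F1) again shows that $N$ is $\FP_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:fundamental}(b)]
Take $J$ as in Lemma \ref{lemma:module}. Put $Y=\Hom_k(kG,k)$ and $X=\Hom_k(J,k)$, with the topology of pointwise convergence and the action $(gx)(m)=x(g^{-1}m)$. Then $Y$ is the full shift $k^G$, and restriction is a factor map $\pi:Y\to X$.

Choose a finite presentation of $J$, with generators $m_1,\ldots,m_r$. Send $x\in X$ to the configuration $g\mapsto(x(gm_1),\ldots,x(gm_r))$. This identifies $X$ with the subshift of $(k^r)^G$ defined by the translates of finitely many linear equations, one for each relation. So $X$ is of finite type. It is strongly irreducible because it is a factor of $Y$.

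Given $n$, choose $f_1,\ldots,f_n\in kG$ whose images in $kG/J$ are linearly independent and fixed by $G$. Define $f:Y\to k^n$ by $f(y)=(y(f_i))_{i\leq n}$. Since $g^{-1}f_i-f_i\in J$, the formula
$$c_n(g,x)=\big(x(g^{-1}f_i-f_i)\big)_{i\leq n}$$
defines a continuous map $G\times X\to k^n$. It satisfies $c_n(g,\pi y)=f(gy)-f(y)$, so it is a cocycle. The fibers of $\pi$ are the cosets of $\Hom_k(kG/J,k)$, and by linear independence $f$ maps each of them onto $k^n$. By Lemma \ref{lemma:lowerbound}, $\kappa(c_n)=2^n$. So $\kappa$ is unbounded. A fundamental cocycle $c^*$ would give $\kappa(c_n)\leq\kappa(c^*)<\infty$ for all $n$, so none exists.
\end{proof}

\end{document}
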